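# Homotopy invariance of sheaves with Milnor–Witt transfers, without excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Nisnevich sheaf associated with a homotopy invariant presheaf with Milnor–Witt transfers is homotopy invariant. The proof uses two correspondences: the transpose of a linear projection to affine space, and the zero locus of the polynomial $p(t)^2(t-a)+e$.

## 1. Introduction

Let $k$ be a perfect field of characteristic different from $2$. Let $\mathrm{Sm}_k$ be the category of smooth separated $k$-schemes of finite type, and let $\widetilde{\mathrm{Cor}}$ be the category of finite Milnor–Witt correspondences of Calmès and Fasel [CF]. An *MW-presheaf* is an additive functor $F\colon\widetilde{\mathrm{Cor}}{}^{\mathrm{op}}\to\mathrm{Ab}$. A presheaf $F$ is *homotopy invariant* if $F(X)\to F(X\times\mathbf A^1)$ is bijective for all $X\in\mathrm{Sm}_k$.

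**Theorem.** *If $F$ is a homotopy invariant MW-presheaf, then the associated Nisnevich sheaf $F_{\mathrm{Nis}}$ is homotopy invariant. So is the associated Zariski sheaf $F_{\mathrm{Zar}}$.*

In characteristic $0$, the first assertion is the main theorem of Kolderup [K, Theorem 1.2].

### Previous proofs

The theorem for ordinary transfers is due to Voevodsky [V]. Garkusha and Panin [GP] proved it for framed transfers. Their restrictions on the field were relaxed by Druzhinin–Panin [DP] and Druzhinin–Kylling [DKy]. The most streamlined account of the framed case that I know is in Bachmann–Elmanto [BE, §5].

Déglise and Fasel [DF, Theorem 3.2.9] deduced the Milnor–Witt case over infinite perfect fields from [GP]. Kolderup [K] gave a direct proof in characteristic $0$. Druzhinin and Kolderup [DK] treated a class of correspondence categories that includes $\widetilde{\mathrm{Cor}}$. Most of these works also prove homotopy invariance of higher cohomology, which is not part of the theorem above and is not treated here.

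These proofs rest on a common plan:

1. Prove injectivity for local schemes, by fibring a variety into curves and constructing suitable functions on the relative curve.
2. Prove excision for $F$, both on the affine line and for étale neighbourhoods, by constructing left and right homotopy inverses of maps of pairs.
3. Use excision to compare $F$ with $F_{\mathrm{Nis}}$ on the affine line over a function field.

### What is new

The statement is known. The contribution is the proof, which differs from this plan in two ways.

* **Steps 2 and 3 are eliminated.** The theorem follows directly from injectivity, using one explicit polynomial (Section 4). This replaces §§4–8, §§10–12 and most of §13 of [K], together with the geometric results those sections import from [GP].
* **Step 1 needs no curves.** We transfer a section along a Noether normalization $X\to\mathbf A^d$ and pull it back (Section 3). This replaces the elementary fibrations and auxiliary functions of [K, §9].

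All correspondences in the proof are between smooth schemes of finite type over $k$. This is why characteristic $0$ is not needed. Sections 2–4 give the complete proof for infinite $k$, and in particular for Kolderup's theorem. Section 5 adds finite fields.

Several ideas are borrowed. Starting with injectivity is Voevodsky's strategy. The geometry of Section 3 is the projecting cone from Chow's moving lemma; see [R] and [L]. The classes $c(\varphi)$ below are of the kind attached to framings in [DF] and to divisors in [FØ]. Zeros of even multiplicity are used for a related purpose in [AD].

## 2. Correspondences defined by equations

### What we quote

We use the construction of $\widetilde{\mathrm{Cor}}$, recalled in (Q1) and (Q2), and one formal property, (Q3).

**(Q1) Cycles** ([CF, §§1, 3, 4], [M, Chapters 3 and 5]). For $Y$ of pure dimension $d$,
$$\widetilde{\mathrm{Cor}}(B,Y)=\varinjlim_T H^d_T\big(B\times Y,\mathbf K^{MW}_d(\omega_Y)\big).$$
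Here $T$ runs over the closed subsets whose irreducible components are each finite and surjective over a component of $B$.

These cohomology groups are contravariant for morphisms of smooth schemes. They are computed by the Rost–Schmid complex, whose differentials are residues and on which smooth pullback acts term by term. The complex with supports in $T$ starts in degree $d$. A correspondence supported on $T$ is therefore determined by its *coefficients* at the generic points $\xi$ of $T$, which lie in
$$K_0^{MW}\big(k(\xi),\ \det(\mathfrak m_\xi/\mathfrak m_\xi^2)^\vee\otimes\omega_Y\big).$$
In the Milnor–Witt $K$-theory of a field, $[uv]=[u]+\langle u\rangle[v]$ and $\langle u^2\rangle=1$.

**(Q2) Composition** ([CF, §4], [DF, §1.1]). The category $\widetilde{\mathrm{Cor}}$ is additive and symmetric monoidal. The tensor product is the product on schemes and the external product on classes.

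Taking graphs gives a symmetric monoidal functor $\mathrm{Sm}_k\to\widetilde{\mathrm{Cor}}$, which we omit from the notation. The graph of $g\colon B\to Y$ has coefficient $\langle1\rangle$. Here the twist is trivialized by the isomorphism $d_Y\colon\mathfrak m_\xi/\mathfrak m_\xi^2\to\Omega_Y\otimes k(\xi)$ given by differentiation along $Y$.

Composition with a morphism $g$ is given by $\alpha\circ g=(g\times1)^*\alpha$ and $g\circ\alpha=(1\times g)_*\alpha$. A unit $u$ on $B$ defines an automorphism $\langle u\rangle$ of $B$ in $\widetilde{\mathrm{Cor}}$, and $g\circ\langle u\rangle$ is the graph of $g$ with coefficient $\langle u\rangle$.

**(Q3) Sheafification** ([DF, Lemma 1.2.10]; see [DK, §3] for a version that includes finite fields). For every MW-presheaf $F$, the sheaf $F_{\mathrm{Nis}}$ has the structure of an MW-presheaf such that $F\to F_{\mathrm{Nis}}$ is a morphism of MW-presheaves.

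Fact (Q3) does not involve homotopy invariance. It holds because Nisnevich covers split over any scheme that is finite over a henselian local scheme.

We will use the following consequence of (Q1) and (Q2) without comment: *if $V\subset Y$ is open, a correspondence $B\to Y$ supported on $T\subset B\times V$ factors through $V$.* Indeed, $B\times V$ and $B\times Y$ have the same Rost–Schmid complex with supports in $T$.

### The construction

Let $o\in H^d_{\{0\}}(\mathbf A^d,\mathbf K^{MW}_d)$ be the class of the origin, with coefficient $\langle1\rangle\otimes(t_1\wedge\dots\wedge t_d)^\vee$.

Let $Y$ have pure dimension $d$ and carry a nowhere vanishing $d$-form $\omega$. Let $\varphi\colon B\times Y\to\mathbf A^d$ be a morphism such that $\varphi^{-1}(0)$ is finite over $B$. Each irreducible component of $\varphi^{-1}(0)$ has codimension at most $d$, so it surjects onto a component of $B$. We may therefore define
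$$c(\varphi)=\varphi^*(o)\otimes\omega\in\widetilde{\mathrm{Cor}}(B,Y).$$
It is supported on $\varphi^{-1}(0)$. For $Y=\mathbf A^1$ we take $\omega=dt$. In particular, $c(f)\in\widetilde{\mathrm{Cor}}(B,\mathbf A^1)$ is defined for every monic $f\in\mathcal O(B)[t]$.

**Lemma 1.**

(a) *For every morphism $g\colon B'\to B$, we have $c(\varphi)\circ g=c(\varphi\circ(g\times1))$.*

(b) *Suppose that $\varphi^{-1}(0)$ is the disjoint union of the graph $\Gamma$ of a morphism $g\colon B\to Y$ and a closed set $R$. Suppose that $d_Y\varphi_1\wedge\dots\wedge d_Y\varphi_d=u\,\omega$ along $\Gamma$, for a unit $u$ on $\Gamma\cong B$. Then*
$$c(\varphi)=g\circ\langle u\rangle+\rho,$$
*with $\rho$ supported on $R$. In particular, for $b\in\mathcal O(B)$, the correspondence $c(t-b)$ is the morphism $b\colon B\to\mathbf A^1$.*

(c) *For monic $p,f\in\mathcal O(B)[t]$, we have $c(p^2f)=c(p^2)+c(f)$.*

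*Proof.* (a) This is functoriality of pullback.

(b) Cohomology with supports in $\Gamma\sqcup R$ is the direct sum of the groups with supports in $\Gamma$ and in $R$. The map $\varphi$ is smooth near $\Gamma$. Hence the coefficient of $c(\varphi)$ at a generic point of $\Gamma$ is $\langle1\rangle\otimes(\varphi_1\wedge\dots\wedge\varphi_d)^\vee\otimes\omega$. Under the trivialization in (Q2), this is $\langle u^{-1}\rangle=\langle u\rangle$.

(c) We may assume that $B$ is connected. For $d=1$, the class $o$ is the image of $[t]\in H^0(\mathbf G_m,\mathbf K_1^{MW})$ under the boundary map. By naturality of the boundary map, the coefficients of $c(f)$ are the residues of $[f]\in K_1^{MW}(k(B)(t))$, tensored with $dt$. Finally,
$$[p^2f]=[p^2]+\langle p^2\rangle[f]=[p^2]+[f].\qquad\square$$

A different sign convention for the trivialization in (Q2) is absorbed by replacing $\omega$ with $-\omega$. Note that (c) is an equality of correspondences, not merely a homotopy, and that $p$ and $f$ may have common zeros.

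## 3. Injectivity

From now on, $F$ is a homotopy invariant MW-presheaf and $G=F_{\mathrm{Nis}}$. In this section $k$ is infinite.

**Lemma 2.** *Let $X$ be smooth, affine and connected of dimension $d$. Let $Z\subsetneq X$ be closed, and let $x\in Z(\bar k)$. There is a finite $k$-morphism $\pi\colon X\to\mathbf A^d$ that is étale at $x$ and satisfies $\pi(z)\ne\pi(x)$ for all $z\in Z(\bar k)\setminus\{x\}$.*

*Proof.* Embed $X$ as a closed subscheme of $\mathbf A^N$, and let $\overline X$ be its closure in $\mathbf P^N$. Over $\bar k$, consider three closed subsets of the hyperplane at infinity $\{t_0=0\}$:

* the boundary $\overline X\setminus X$;
* the set of directions tangent to $X$ at $x$;
* the closure of the set of directions of $z-x$, for $z\in Z(\bar k)\setminus\{x\}$.

Each has dimension at most $d-1$. So the $d$-tuples of linear forms with no common zero on their union form a nonempty open subset of $\mathbf A^{Nd}_{\bar k}$. As $k$ is infinite, there is such a tuple $\pi=(\ell_1,\dots,\ell_d)$ defined over $k$.

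Because the first set is avoided, $[t_0:\ell_1:\dots:\ell_d]$ is a morphism $\overline X\to\mathbf P^d$, and the preimage of $\mathbf A^d$ is $X$. Thus $\pi$ is proper and affine, hence finite. Avoiding the second set makes $\pi$ étale at $x$. Avoiding the third gives the last condition. $\square$

**Proposition 3.** *If $\sigma\in F(X)$ vanishes on a dense open subset $X\setminus Z$, then $\sigma$ vanishes Zariski locally on $X$.*

*Proof.* It suffices to show that $\sigma$ vanishes near each closed point of $Z$. Fix $x\in Z(\bar k)$. Shrinking $X$ around $x$, we may assume that $X$ is affine and connected of dimension $d$, and carries a nowhere vanishing $d$-form. Take $\pi$ as in Lemma 2.

*The transfer of $\sigma$ to $\mathbf A^d$ is zero.* Define $\varphi\colon\mathbf A^d\times X\to\mathbf A^d$ by $\varphi(b,y)=\pi(y)-b$. Its zero locus is the transposed graph of $\pi$, which is finite over $\mathbf A^d$. Put
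$$\tau=c(\varphi)\in\widetilde{\mathrm{Cor}}(\mathbf A^d,X).$$
Over the nonempty open set $W=\mathbf A^d\setminus\pi(Z)$, the correspondence $\tau$ factors through $X\setminus Z$. So $\tau^*\sigma$ vanishes on $W$. The set $W$ has a rational point, and restriction of $F(\mathbf A^d)$ to any rational point is bijective by homotopy invariance. Hence $\tau^*\sigma=0$.

*Pulling back recovers $\sigma$ near $x$.* Let $E\subset X$ be the open set where $\pi$ is étale. The graph $\Gamma$ of the inclusion $E\to X$ is closed in $E\times_{\mathbf A^d}X$. It is also open, being the diagonal of $E\times_{\mathbf A^d}E$. Write
$$E\times_{\mathbf A^d}X=\Gamma\sqcup R.$$
Since $R$ is finite over $E$, the image of $R\cap(E\times Z)$ in $E$ is closed. It does not contain $x$, because a geometric point $(x,z)$ of $R$ has $z\neq x$ and $\pi(z)=\pi(x)$, which forces $z\notin Z(\bar k)$. Let $U\subset E$ be the complement of this image, and let $j\colon U\to X$ be the inclusion.

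By Lemma 1(a), $\tau\circ\pi|_U$ is defined by the map $(x',y)\mapsto\pi(y)-\pi(x')$, whose zero locus is $\Gamma|_U\sqcup R|_U$. Lemma 1(b) gives
$$\tau\circ\pi|_U=j\circ\langle u\rangle+\rho,$$
where the unit $u$ is the Jacobian of $\pi$, and $\rho$ is supported on $R|_U\subset U\times(X\setminus Z)$. Thus $\rho^*\sigma=0$, and
$$0=(\pi|_U)^*\tau^*\sigma=\langle u\rangle^*(\sigma|_U).$$
As $\langle u\rangle$ is an automorphism, $\sigma|_U=0$. $\square$

A Nisnevich cover has a section over a dense open subset. This gives two elementary facts, for every $Y\in\mathrm{Sm}_k$:

* **(N1)** An element of $G(Y)$ lifts to $F(V)$ for some dense open $V\subset Y$.
* **(N2)** An element of $F(Y)$ with zero image in $G(Y)$ vanishes on a dense open subset of $Y$.

**Corollary 4.** *If $U\subset X$ is a dense open subset, then $G(X)\to G(U)$ is injective.*

*Proof.* Let $s\in G(X)$ vanish on $U$. Choose a Nisnevich cover $X'\to X$ such that $s|_{X'}$ lifts to $\sigma\in F(X')$. The preimage of $U$ is dense in $X'$, so by (N2), $\sigma$ vanishes on a dense open subset of $X'$. By Proposition 3, $\sigma$ is locally zero. Hence $s|_{X'}=0$, and so $s=0$. $\square$

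## 4. Proof of the theorem

We first introduce notation for working over a base $X\in\mathrm{Sm}_k$. Given a morphism $q\colon B\to X$ in $\mathrm{Sm}_k$ and a monic $f\in\mathcal O(B)[t]$, put
$$c_X(f)=(q\otimes c(f))\circ\Delta_B\in\widetilde{\mathrm{Cor}}(B,X\times\mathbf A^1),$$
where $\Delta_B$ is the diagonal. This correspondence is supported on the set of points $(\beta,q(\beta),t)$ with $f(\beta,t)=0$. Lemma 1 gives
$$c_X(f)\circ g=c_X(g^*f),\qquad c_X(t-b)=(q,b),\qquad c_X(p^2f)=c_X(p^2)+c_X(f).\tag{1}$$
Here $g\colon B'\to B$ is an $X$-morphism, $b\in\mathcal O(B)$, and $p$ is monic. The first identity uses $\Delta_B\circ g=(g\times g)\circ\Delta_{B'}$.

Let $\mathrm{pr}\colon X\times\mathbf A^1\to X$ be the projection and $i$ the zero section. Since $i^*\mathrm{pr}^*=\mathrm{id}$, we must show that every $s\in G(X\times\mathbf A^1)$ satisfies
$$s=\mathrm{pr}^*i^*s.$$

**Choice of a polynomial.** We may assume that $X$ is connected. By Corollary 4, we may replace $X$ by any nonempty open subset, so assume $X=\operatorname{Spec}A$. By (N1), there is a nonzero $p\in A[t]$ such that, on
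$$V=\{p\ne0\}\subset X\times\mathbf A^1,$$
the section $s$ lifts to some $\sigma\in F(V)$. After inverting the leading coefficient of $p$, we may assume that $p$ is monic.

Let $B=X\times\mathbf A^2$, with coordinates $a,e$ on $\mathbf A^2$. Using (Q3), put
$$H=c_X\big(p(t)^2(t-a)+e\big)\in\widetilde{\mathrm{Cor}}(B,X\times\mathbf A^1),\qquad h=H^*s\in G(B).$$

**The section $h$ does not depend on $a$.** Define $r\colon B\to B$ by $r(x,a,e)=(x,0,e)$. We claim that $h=r^*h$.

Let $B^\circ=X\times\mathbf A^1\times\mathbf G_m$ be the open set where $e\neq0$. There, a root of $p(t)^2(t-a)+e$ is never a root of $p$. So $H|_{B^\circ}$ factors through a correspondence $H'\colon B^\circ\to V$, and $h|_{B^\circ}$ is the image of $H'^*\sigma\in F(B^\circ)$.

Since $F$ is homotopy invariant, $r^*$ is the identity on $F(B^\circ)$. Thus $h-r^*h$ vanishes on $B^\circ$. By Corollary 4, it vanishes on $B$.

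**Setting $e=0$.** Define $\iota\colon X\times\mathbf A^1\to B$ by $\iota(x,a)=(x,a,0)$. By (1),
$$
\begin{aligned}
H\circ\iota&=c_X\big(p^2\cdot(t-a)\big)=c_X(p^2)+\mathrm{id},\\
H\circ r\circ\iota&=c_X\big(p^2\cdot t\big)=c_X(p^2)+i\circ\mathrm{pr}.
\end{aligned}
$$
Subtract these two equalities and apply the result to $s$:
$$s-\mathrm{pr}^*i^*s=\iota^*(h-r^*h)=0.$$
This proves that $F_{\mathrm{Nis}}$ is homotopy invariant.

**The Zariski sheaf.** By (N2) and Proposition 3, a section of $F$ with zero image in $G$ is Zariski locally zero. So $F_{\mathrm{Zar}}\to G$ is injective. It follows that $i^*$ is injective on $F_{\mathrm{Zar}}(X\times\mathbf A^1)$, and it is split surjective. Hence $F_{\mathrm{Zar}}$ is homotopy invariant. $\blacksquare$

## 5. Finite fields

This section is not needed for Kolderup's theorem. We used that $k$ is infinite in two places, both in Section 3: to choose $\pi$, and to find a rational point of $W$. Here are replacements that work over any perfect field.

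**Lemma 2 over a perfect field.** Let $x_0$ be the closed point under $x$. Write $k(x_0)=k(\lambda)$ with $\lambda\ne1$, and choose a basis $\theta_1,\dots,\theta_d$ of $\Omega_X\otimes k(x_0)$. Since $k(x_0)/k$ is separable, taking the value and the differential at $x_0$ gives a bijection
$$\mathcal O_{X,x_0}/\mathfrak m_{x_0}^2\to k(x_0)\oplus(\Omega_X\otimes k(x_0)).$$

Put $S_0=(Z\setminus\{x_0\})\cup(\overline X\setminus X)$, a locally closed subset of $\overline X$ of dimension at most $d-1$. For $m=1,\dots,d$ in turn, choose a closed point on each irreducible component of $S_{m-1}$. Forms of large degree can be prescribed arbitrarily on a finite subscheme of $\mathbf P^N$. So there is a form $Q_m$ of degree $n_m>0$ such that, with $f_m=Q_m/t_0^{n_m}$:

* $Q_m$ is nonzero at the chosen points at infinity, and $f_m=1$ at the other chosen points;
* $df_m(x_0)=\theta_m$;
* $f_m(x_0)=0$ if $m<d$, and $f_d(x_0)=\lambda$.

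Put $S_m=S_{m-1}\cap\{Q_m=0\}$. The dimension drops at each step, so $S_{d-1}$ is finite and $S_d$ is empty.

The map $\pi=(f_1,\dots,f_d)$ is étale at $x$. The $Q_m$ have no common zero on $\overline X\setminus X$. So, for $n=n_1\cdots n_d$, the map $(f_m^{n/n_m})_m$ is finite by the argument of Lemma 2. It factors through $\pi$, so $\pi$ is finite.

Suppose that $z\in Z(\bar k)$ and $\pi(z)=\pi(x)$. If $z$ did not lie over $x_0$, it would lie in $S_{d-1}$, giving $f_d(z)=1\neq f_d(x)$. So $z$ and $x$ are two embeddings $k(x_0)\to\bar k$ that agree on $\lambda$, and $z=x$. $\square$

**Injectivity of $F(\mathbf A^d)\to F(W)$, for $d\geq1$ and $W$ nonempty open.** Choose a nonconstant polynomial $P$ with $\{P\ne0\}\subset W$. Define $\gamma\colon\mathbf A^1\to\mathbf A^d$ by $\gamma(t)=(t,t^n,\dots,t^{n^{d-1}})$, where $n>\deg P$. Distinct monomials of $P$ pull back to distinct monomials, so $p=P\circ\gamma$ is nonconstant. Scale $P$ so that $p$ is monic.

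Consider the family of correspondences, with parameter $e$,
$$\alpha=c(p^2t+e)-c(p^2+e)\in\widetilde{\mathrm{Cor}}(\mathbf A^1,\mathbf A^1).$$
Its value $\alpha_1$ at $e=1$ factors through $\{p\neq0\}$. Its value $\alpha_0$ at $e=0$ is the origin, by Lemma 1. If $\sigma\in F(\mathbf A^d)$ vanishes on $W$, homotopy invariance gives
$$\sigma|_0=\alpha_0^*\gamma^*\sigma=\alpha_1^*\gamma^*\sigma=0.$$
Hence $\sigma=0$. $\square$

With these two replacements, Sections 3 and 4 apply unchanged.
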